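\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{nt}{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\q}{\mathcal{Q}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Lin}{\mathrm{Lin}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Adeles on Noetherian schemes and their exact level in the categories $C_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Osipov proved that the adeles of top degree on an $n$-dimensional scheme form an object of his category $C_n$. We treat any set of flags and any quasicoherent sheaf on any Noetherian scheme over a field. We prove that the adelic space is always a split $C_d$-space, and we find the least possible $d$. For the standard adelic groups of a variety the answer is given by the faces of cyclic polytopes.
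\end{abstract}

\section{Introduction}

The aim of this note is to determine, for every adelic space over a field $k$, the numbers $d$ for which it is a $C_d$-space.

The basic $C_1$-space $k((t))$ consists of a direct sum of lines and a direct product of lines. Repeating this construction $d$ times, with arbitrary families, we get what we call \emph{split} $C_d$-spaces. The number of steps needed for an adelic space is not always the dimension of the scheme. The rings $k((x))((y))((z))$ and $k(x)((y))[[z]]$ both come from flags on a threefold. The first needs three steps, while the second is a product of discrete spaces and needs only two.

The adelic spaces $\A(K,\f)$ are due to Parshin \cite{P} and Beilinson \cite{B}; see \cite{H}. Osipov \cite[Theorem 1]{O} gave $\A(K,\f)$ a $C_n$-structure when the scheme has dimension $n$, the sheaf $\f$ is coherent, and the flags in $K$ have length $n$. Braunling, Groechenig and Wolfson \cite{BGW1} made the adeles of top degree an exact functor to $n$-Tate objects. For one complete flag on a variety over a perfect field they identified the field factors of this object with iterated Laurent series \cite{BGW2}; see also \cite{BGHW,Y}. For surfaces, $C_2$-structures on all terms of the adelic complex are used in \cite{OP}.

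Our main result is Theorem~\ref{level}. For any Noetherian $k$-scheme, any set $K$ of flags of length $m$ and any quasicoherent $\f$, it gives an explicit number $\ell=\ell(K,\f)\le 2m+3$ with two properties. The space $\A(K,\f)$, with its usual topology, is a split $C_\ell$-space on which the adeles act by morphisms. For $d<\ell$ it is not even a topological retract of a split or countably filtered $C_d$-space. Some such restriction is needed in the lower bound: among all $C_d$-structures with the given topology, the least $d$ is $\min(\ell,2)$.

In Osipov's situation $\ell=n$, so his value is optimal. For the adelic group of type $J\subsetneq\{0,\dots,n\}$ on an $n$-dimensional variety and $2\le d\le n$, we have $\ell\le d$ exactly when $J$ is a face of the cyclic $d$-polytope with $n+1$ vertices.

We also show that the whole adelic complex consists of split $C_n$-spaces and $C_n$-morphisms (Theorem~\ref{all}). On a proper scheme it is homotopy equivalent in $C_n$ to its cohomology (Theorem~\ref{complex}). Over a finite field the optimality of $n$ follows from the ring structure alone (Theorem~\ref{finite}).

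The model spaces in the lower bound are the analogues of K\"othe's spaces of countable degree \cite{Ko}. The diagonal argument applied to them is of the kind used there and in \cite{Ch,Kr}. The upper bound uses the idea that a Tate object is both an ind-pro-object and a pro-ind-object, cf.\ \cite{BGHW}. We work over a field throughout; the splittings below have no analogue for $\mathbb{Z}_p$.

\section{Split spaces in the categories $C_n$}
\subsection{Constructions}
\subsubsection{Objects, morphisms and topology}

We recall the definitions of \cite{O}. The objects of $C_0$ are finite-dimensional $k$-spaces, and all their exact triples are admissible. For $d\ge1$, a $C_d$-space $E=(I,F,W)$ is a vector space $W$ with an increasing, exhaustive and separated family of subspaces $F(i)$, where the poset $I$ is directed upwards and downwards. For $i\le j$ the space $F(j)/F(i)$ carries a $C_{d-1}$-structure $E_{ij}$, and the triples $E_{ij}\to E_{il}\to E_{jl}$ are admissible.

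An exact triple $E'\to E\to E''$ is admissible if the filtration of $E$ induces on $E'$ and $E''$ parts of their filtrations which are cofinal in both directions, and the induced triples of subquotients are admissible. A linear map $f\colon (I,F,W)\to(I',F',W')$ is a morphism if
\begin{enumerate}
\item[(M1)] for each $i$ there is $i'$ with $fF(i)\subset F'(i')$;
\item[(M2)] for each $i'$ there is $i$ with $fF(i)\subset F'(i')$;
\item[(M3)] every map $E_{ij}\to E'_{i'j'}$ induced by $f$ is a morphism in $C_{d-1}$.
\end{enumerate}
By \cite[Proposition 1]{O} this gives an additive category. The maps of an admissible triple are morphisms, and a linear map is a morphism if it becomes one when followed by an admissible monomorphism.

We identify two structures on one vector space when the identity is an isomorphism between them. The filtration $0\subset W$ makes $C_{d-1}$ a full subcategory of $C_d$. All subcategories below are taken to be full and closed under isomorphism.

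Let $\Lin$ be the category of $k$-spaces with a linear topology. It has all limits and colimits.

\begin{defin}
A $C_0$-space is discrete. A subspace $U$ of a $C_d$-space is \emph{open} if for every $j$ there is $i\le j$ such that $F(i)\subset U$ and $(U\cap F(j))/F(i)$ is open in $E_{ij}$.
\end{defin}

This defines a functor $C_d\to\Lin$, by induction on $d$. Indeed, the index $i$ may always be decreased, because $E_{i'j}\to E_{ij}$ is continuous. So the open subspaces form a filter. Next let $f$ be a morphism and $U'$ an open subspace of its target. Given $j$, choose $j'$ by (M1), then $i'\le j'$ by openness, then $i\le j$ by (M2). By (M3), this $i$ works for $f^{-1}U'$. The functor is compatible with the inclusions $C_{d-1}\subset C_d$.

\subsubsection{Sums and products}

For a family $E_\alpha$ in $C_{d-1}$, let $\bigoplus^{(d)}E_\alpha$ be the direct sum filtered by its finite subsums. Let $\prod^{(d)}E_\alpha$ be the direct product filtered by its cofinite subproducts. The subquotients are finite sums of the $E_\alpha$, so both are $C_d$-spaces.

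\begin{lemma}\label{sums}
These spaces are the coproduct and the product of the $E_\alpha$, both in $C_d$ and in $\Lin$.
\end{lemma}
\begin{proof}
For a linear map out of the sum, (M2) is automatic, while (M1) and (M3) involve finitely many summands at a time. Hence it is a morphism if and only if its restrictions to the $E_\alpha$ are. For a map into the product the same argument applies, with (M1) and (M2) interchanged.

A subspace of the sum is open if and only if it meets each $E_\alpha$ in an open subspace. A subspace of the product is open if and only if it is the preimage of an open subspace of a finite product. These are the topologies of the coproduct and the product.
\end{proof}

Any linear map from $k$ to a $C_d$-space is a morphism, by induction on $d$. For a vector space $M$ and $d\ge1$, write $M^{(d)}$ for $M$ presented as a coproduct of lines in $C_d$. Any linear map from $M^{(d)}$ to a $C_d$-space is a morphism, so the choice of lines does not matter. If $\dim M<\infty$, we put $M^{(0)}=M$.

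\begin{defin}
Put $T_0=C_0$. For $d\ge1$, the categories $\Sigma_d$ and $\Pi_d$ consist of the spaces $\bigoplus^{(d)}E_\alpha$ and $\prod^{(d)}E_\alpha$ respectively, with $E_\alpha\in T_{d-1}$. The category $T_d$ consists of the sums of an object of $\Sigma_d$ and an object of $\Pi_d$. Its objects are the \emph{split} $C_d$-spaces.

A $C_d$-space, split or not, is \emph{countably filtered} if $d=0$, or if $I$ is countable and all $E_{ij}$ are countably filtered.
\end{defin}

\subsubsection{Words}

We use words in the letters $\sigma$ (sum), $\pi$ (product) and $\tau$ (both).

\begin{defin}
The \emph{level} $\ell(w)$ of a word $w$ is the largest number of maximal blocks of equal letters that can be obtained by replacing each $\tau$ in $w$ by $\sigma$ or by $\pi$.
\end{defin}

For example, $\ell(\tau^n)=n$ and $\ell(\pi\tau\sigma)=2$. Put $\cc(\emptyset)=T_0$, and define the categories $\cc(w)$ by the table
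$$
\begin{array}{c|ccc}
\cc(w)&\cc(\sigma w)&\cc(\pi w)&\cc(\tau w)\\ \hline
T_d&\Sigma_{d+1}&\Pi_{d+1}&T_{d+1}\\
\Sigma_d&\Sigma_d&\Pi_{d+1}&\Pi_{d+1}\\
\Pi_d&\Sigma_{d+1}&\Pi_d&\Sigma_{d+1}
\end{array}
$$
Note that $\cc(w)\subset\cc(xw)$ for each letter $x$, and that $\cc(\pi w)\subset\cc(\tau w)$.

\begin{lemma}\label{words}
We have $\cc(w)\subset T_{\ell(w)}$. Any family in $\cc(w)$ has a product in $\cc(\pi w)$, a coproduct in $\cc(\sigma w)$ and a coproduct in $\cc(\tau w)$. The functor to $\Lin$ preserves all three.
\end{lemma}
\begin{proof}
Clearly $\cc(\tau^d)=T_d$. For any other word, induction on its length gives two cases. Either all substitutions with $\ell(w)$ blocks begin with $\sigma$, and $\cc(w)=\Sigma_{\ell(w)}$; or they all begin with $\pi$, and $\cc(w)=\Pi_{\ell(w)}$.

By merging families we see that $\Sigma_d$ is closed under coproducts in $C_d$, and $\Pi_d$ under products. Together with Lemma~\ref{sums}, this covers all cases except the coproduct in $\Pi_{d+1}$ of a family in $\Sigma_d$. Here the coproduct formed in $C_d$ serves, because every object of $\Pi_{d+1}$ is a product of objects of $C_d$.
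\end{proof}

\subsection{Examples and a lower bound}

Define spaces in $\Lin$ by
$$
k_\emptyset=k,\qquad k_{\sigma w}=\bigoplus_{\N}k_w,\qquad k_{\pi w}=\prod_{\N}k_w,\qquad k_{\tau w}=k_{\sigma w}\oplus k_{\pi w}.
$$
Thus $k_{\tau^n}=k((t_1))\dots((t_n))$. If $v$ is obtained from $w$ by substituting for the letters $\tau$ and deleting some letters, then $k_v$ is a retract of $k_w$.

\begin{lemma}\label{tame}
Let $d\ge1$, and let $E=(I,F,W)$ be either a split $C_d$-space with its standard filtration or a countably filtered $C_d$-space. Let $Y_r$, $r\in\N$, be Hausdorff spaces in $\Lin$.
\begin{enumerate}
\item[(a)] The topology of $E_{ij}$ is the quotient of the topology induced by $E$ on $F(j)$.
\item[(b)] A continuous linear map $f\colon\prod Y_r\to E$ sends some tail $\prod_{r\ge N}Y_r$ into some $F(j)$.
\item[(c)] A continuous linear map $g\colon E\to\bigoplus Y_r$ sends some $F(i)$ into a finite subsum.
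\end{enumerate}
\end{lemma}
\begin{proof}
We shall use the following fact.
\begin{itemize}
\item[$(*)$] In a direct sum of Hausdorff spaces, a sequence tending to zero lies in a finite subsum.
\end{itemize}
Otherwise the terms of a subsequence have nonzero components at distinct places. A sum of open subspaces missing these components then contains none of these terms.

Let $E$ be split. Then (a) is clear, since the $F(j)$ and $E_{ij}$ are direct summands. Split spaces are Hausdorff. So (b) and (c) follow once we know that a continuous linear map $\phi\colon\prod X_\beta\to\bigoplus Y_\alpha$, with $Y_\alpha$ Hausdorff, sends a cofinite subproduct into a finite subsum. Suppose it does not. The sum of the factors is dense in any product, so we can choose distinct $\beta_r$, distinct $\alpha_r$, and $x_r\in X_{\beta_r}$ with $\phi(x_r)_{\alpha_r}\ne0$. Then $x_r\to0$, which contradicts $(*)$.

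Let $E$ be countably filtered. Fix a discrete space $D$, and let $H(E)$ be the space of continuous linear maps $E\to D$. By definition
$$
H(E)=\varprojlim_j\ \varinjlim_{i\le j}H(E_{ij}).
$$
We claim that $H$ is exact on admissible triples of countably filtered spaces. This is clear for $d=0$. If it holds for $d-1$, then the inner limits are exact, and the outer systems are countable with surjective transition maps. Hence it holds for $d$.

The same surjectivity shows that each element of $H(E_{ij})$, viewed as a map on $F(j)$, extends to an element of $H(E)$. Thus $F(j)\to E_{ij}$ is continuous. Conversely, a continuous linear map $F(j)\to D$ comes from some $H(E_{i'j})$ with $i'\le i$. If it kills $F(i)$, it comes from $H(E_{ij})$ by exactness. This proves (a).

By induction the $E_{jj'}$ are Hausdorff. So for $x\notin F(j)$, the extension property gives a continuous functional on $E$ which kills $F(j)$ but not $x$. In particular $E$ is Hausdorff.

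Suppose (b) fails. Take a cofinal increasing sequence $j_r$ and elements $x_r$ of the $r$-th tail with $f(x_r)\notin F(j_r)$. Choose continuous functionals $\lambda_r$ killing $F(j_r)$ but not $f(x_r)$. Only finitely many of them are nonzero on each $F(j)$, so $\bigcap\ker\lambda_r$ is open. It contains no $f(x_r)$, although $x_r\to0$, a contradiction.

Suppose (c) fails. Take a coinitial decreasing sequence $i_r$ and elements $x_r\in F(i_r)$ with $g(x_r)\notin\bigoplus_{s\le r}Y_s$. Then $x_r\to0$, which contradicts $(*)$.
\end{proof}

\begin{prop}\label{lower}
If $k_w$ is a retract in $\Lin$ of a split or countably filtered $C_d$-space $E$, then $\ell(w)\le d$.
\end{prop}
\begin{proof}
It suffices to exclude an alternating word $w$ in $\sigma,\pi$ of length $d+1$. We use induction on $d$. For $d=0$ the space $k_w$ is infinite-dimensional, so let $d\ge1$.

Consider maps $f\colon X\to E$ and $g\colon E\to X$ with $gf=1$. If $X=k_{\pi u}$, then by (b) we can replace $X$ by a tail, which is isomorphic to $X$, and obtain $f(X)\subset F(j)$. If $X=k_{\sigma u}$, then by (c) we can replace $X$ by a tail and obtain $g(F(i))=0$. Both properties persist when $X$ is replaced by a direct summand.

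Write $w=xv$ with $x$ a letter. Apply one of these operations to $k_w$, pass to a summand $k_v$, and apply the other. We get both properties for $X=k_v$, and we may assume $i\le j$. By (a), $k_v$ is a retract of $E_{ij}$. This contradicts the induction hypothesis.
\end{proof}

\section{Adelic spaces}
\subsection{Constructions}\label{constr}

Let $V$ be a Noetherian scheme over $k$. We write $\eta>\nu$ if $\nu\ne\eta$ lies in the closure $\bar\eta$. Let $S(V)_m$ be the set of flags $\eta_0>\dots>\eta_m$. For $K\subset S(V)_m$, let $K_0$ be the set of initial points of its flags, and put
$${}_\eta K=\{(\eta_1,\dots,\eta_m)\mid(\eta,\eta_1,\dots,\eta_m)\in K\}.$$
For an $\oo_\eta$-module $M$ of finite length, let $[M]$ be its direct image on $V$. The stalk of $[M]$ is $M$ at the points of $\bar\eta$ and zero elsewhere.

The adeles are defined by recursion on $m$, see \cite{B,H}. Put $\Psi^K_\eta(M)=M$ if $m=0$, and $\Psi^K_\eta(M)=\A({}_\eta K,[M])$ if $m>0$. For coherent $\g$ and quasicoherent $\f$ put
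\begin{align}
\A(K,\g)&=\varprojlim_{S,\,l}\ \bigoplus_{\eta\in S}\Psi^K_\eta(\g_\eta/\m_\eta^l\g_\eta),\label{pro}\\
\A(K,\f)&=\varinjlim_{\g\subset\f}\A(K,\g).\label{ind}
\end{align}
Here $S$ runs over the finite subsets of $K_0$, and $\g$ in \eqref{ind} over the coherent subsheaves. Starting with discrete $M$ and forming the limits in $\Lin$, we get the \emph{adelic topology}.

Flags with repeated points give nothing new. A set of them is a finite union of parts with a fixed pattern of repetitions, and in each part the repetitions can be deleted without changing the adeles.

We shall obtain $C_d$-structures by forming the same limits in categories of $C_d$-spaces. The following two observations hold wherever the limits are formed.

\emph{Additivity.} We have $\A(K\sqcup K',\f)=\A(K,\f)\oplus\A(K',\f)$, by induction on $m$.

\emph{Multiplication.} A pairing $\mathcal E\otimes\f\to\f'$ and an adele $a\in\A(K,\mathcal E)$ give a map $\A(K,\f)\to\A(K,\f')$. Since $a$ comes from a coherent subsheaf of $\mathcal E$, this map is an inductive limit of such maps for coherent sheaves. Each of these is a projective limit of finite sums of such maps for shorter flags, or of linear maps when $m=0$. Hence multiplication by $a$ is a morphism whenever the limits for its source and target are formed in the same categories.

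It remains to see when the limits exist. Call an additive functor \emph{split exact} if it takes exact triples to split triples. A \emph{chain} of $\f$ is a well-ordered increasing family of quasicoherent subsheaves $\f_\alpha$ from $0$ to $\f$, with unions at limit ordinals and coherent factors $\q_\alpha=\f_{\alpha+1}/\f_\alpha$. Every quasicoherent sheaf is the union of its coherent subsheaves, so $\f$ has a chain through any given subsheaf. For coherent $\g$ put
$$
r_\eta(\g)=\sum_{l\ge0}\dim_{k(\eta)}\m_\eta^l\g_\eta/\m_\eta^{l+1}\g_\eta\ \le\ \aleph_0 .
$$
This number is zero outside the support of $\g$. It is finite and positive at the finitely many generic points of the support, and infinite at its other points.

\begin{prop}\label{split}
Let $\cx$ be an additive category.
\begin{enumerate}
\item For $\eta$ in a set $Z\subset V$, let $\Psi_\eta$ be a split exact functor from $\oo_\eta$-modules of finite length to $\cx$, and put $B_\eta=\Psi_\eta(k(\eta))$. Suppose all families of copies of the $B_\eta$ have products in $\cx$. Then the limit $\Phi(\g)$ of the form \eqref{pro} exists, the functor $\Phi$ is split exact, and
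$$\Phi(\g)\cong\prod_{\eta\in Z}B_\eta^{\,r_\eta(\g)}.$$
\item Let $\ca$ be a category of quasicoherent sheaves closed under subquotients and finite sums, and let $\Phi$ be a split exact functor from its coherent sheaves to $\cx$. Suppose the $\Phi(\q_\alpha)$ have a coproduct in $\cx$ for each chain of each $\f\in\ca$. Then $\varinjlim_{\g\subset\f}\Phi(\g)$ exists, is isomorphic to this coproduct, and is a split exact functor on $\ca$.
\end{enumerate}
An additive functor which preserves these products or coproducts also preserves the corresponding limits.
\end{prop}
\begin{proof}
1. The map $\Psi_\eta(\g_\eta/\m_\eta^{l+1}\g_\eta)\to\Psi_\eta(\g_\eta/\m_\eta^l\g_\eta)$ is a split epimorphism. Its kernel is a sum of $\dim_{k(\eta)}\m_\eta^l\g_\eta/\m_\eta^{l+1}\g_\eta$ copies of $B_\eta$. A choice of splittings identifies the system \eqref{pro} with a cofinal system of finite subproducts of the stated product.

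For $X\in\cx$ the functor $\Hom(X,\Psi_\eta(-))$ is exact. Given an exact triple $N'\to N\to N''$ of finitely generated $\oo_\eta$-modules, apply this functor to
$$
0\to N'/(N'\cap\m_\eta^lN)\to N/\m_\eta^lN\to N''/\m_\eta^lN''\to0 .
$$
The left tower has surjective transition maps, and by the Artin--Rees lemma it is equivalent to the tower $N'/\m_\eta^lN'$. Passing to the limit and to the product over $\eta$, we see that $\Hom(X,\Phi(-))$ is exact for every $X$. Hence $\Phi$ is split exact.

2. Put $H_X(\f)=\varinjlim_{\g\subset\f}\Hom(X,\Phi(\g))$. This functor commutes with directed unions. It is exact, since an exact triple in $\ca$ is a directed union of exact triples of coherent sheaves. Lift the identity of $\Phi(\q_\alpha)$ to an element $s_\alpha\in H_{\Phi(\q_\alpha)}(\f_{\alpha+1})$. These elements give a map
$$
\bigoplus_\alpha\Hom(X,\Phi(\q_\alpha))\longrightarrow H_X(\f),
$$
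which is natural in $X$ and is bijective by transfinite induction along the chain. Thus the system $\{\Phi(\g)\}$ is isomorphic, as an ind-object, to the system of finite sums of the $\Phi(\q_\alpha)$. Isomorphic ind-objects have the same colimit and remain isomorphic under any functor.

For an exact triple $\f'\to\f\to\f''$, take a chain with $\f_\gamma=\f'$. Use the same $s_\alpha$ for $\f'$ and their images for $\f''$. The triple of colimits becomes $\coprod_{\alpha<\gamma}\to\coprod_\alpha\to\coprod_{\alpha\ge\gamma}$, which is split.
\end{proof}

Let $\cl$ be a class of quasicoherent sheaves closed under subquotients, extensions and directed unions. We say that $\f$ is \emph{almost in} $\cl$ if $\f/\g\in\cl$ for some coherent $\g\subset\f$. This property passes to subquotients and finite sums.

\begin{lemma}\label{almost}
Fix a chain of $\f$. Then $\f\in\cl$ if and only if all $\q_\alpha$ lie in $\cl$. Moreover, $\f$ is almost in $\cl$ if and only if all but finitely many $\q_\alpha$ lie in $\cl$.
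\end{lemma}
\begin{proof}
The first statement follows by transfinite induction. If $\g$ is coherent, the family $\g\cap\f_\alpha$ jumps finitely often, and for every other $\alpha$ the sheaf $\q_\alpha$ is a subquotient of $\f/\g$. Conversely, for each exceptional $\alpha$ choose a coherent subsheaf of $\f_{\alpha+1}$ mapping onto $\q_\alpha$, and let $\g$ be their sum. All factors of the induced chain of $\f/\g$ then lie in $\cl$.
\end{proof}

\subsection{The $C_n$-structure for flags of any length}

Put $\epsilon(\nu)=0$ if $k(\nu)$ is finite over $k$, and $\epsilon(\nu)=1$ otherwise. Let $h(\eta)$ be the supremum of $r+\epsilon(\eta_r)$ over the flags $\eta=\eta_0>\dots>\eta_r$. If all closed points have finite degree, as is implicit in \cite{O}, then $h(\eta)=\dim\bar\eta$.

Let $\cl_n$ be the class of quasicoherent sheaves whose stalks vanish wherever $h>n$. Let $\ca_n$ consist of the sheaves in $\cl_n$ which are almost in $\cl_{n-1}$. It contains the coherent sheaves in $\cl_n$, all of $\cl_{n-1}$, and the sheaves $[M]$ at the points with $h(\eta)=n$.

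\begin{Th}\label{all}
For any $m$, any $K\subset S(V)_m$ and any $\f\in\ca_n$, the space $\A(K,\f)$ has a canonical structure $\A_n(K,\f)$ of a split $C_n$-space, which induces the adelic topology. The functor $\A_n(K,-)$ is split exact on $\ca_n$. Multiplications by adeles and the boundary maps of the adelic complex are morphisms in $C_n$.
\end{Th}
\begin{proof}
We use induction on $m$, for all $n$ at once. If $h(\eta)=e<\infty$, then $\Psi^K_\eta$ lifts to a split exact functor with values in $T_e$. Namely, we take $M^{(e)}$ for $m=0$ and $\A_e({}_\eta K,[M])$ for $m>0$.

Let $\g\in\cl_n$ be coherent. Divide $K_0$ according to the value $e$ of $h$; only $e\le n$ contributes. For each part form the limit \eqref{pro} in $C_{e+1}$, using Proposition~\ref{split}(1) and Lemma~\ref{sums}. Let $\Phi_K(\g)$ be the sum of these limits. It does not depend on $n$, and it lies in $T_n$. Indeed, a part with $e<n$ lies in $\Pi_{e+1}$. The part with $e=n$ is a finite product of objects of $T_n$, because the points of the support with $h=n$ are generic points of the support.

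Now let $\f\in\ca_n$. By Lemma~\ref{almost}, all but finitely many $\Phi_K(\q_\alpha)$ lie in $T_{n-1}$, or vanish if $n=0$. So they have a coproduct in $C_n$, and it lies in $T_n$. Proposition~\ref{split}(2) gives the colimit $\A_n(K,\f)$ in $C_n$ and its split exactness. All the limits used are preserved by the functor to $\Lin$, so the topology is the adelic one. Multiplications were treated in \S\ref{constr}.

Let $\partial_i$ omit the $i$-th point of a flag, and let $L\supset\partial_iK$. The boundary map $d_i\colon\A(L,\f)\to\A(K,\f)$ of \cite{H} commutes with \eqref{ind}, so we may assume that $\f=\g$ is coherent. By additivity we may assume that each $h(\eta_j)$ is constant on $K$, with $h(\eta_0)=e\le n$, and that $L=\partial_iK$. Then the source lies in $C_{e+1}$ and the target is a limit in $C_{e+1}$. It is therefore enough to consider the component with values in $\Psi^K_\eta(M)$, where $M=\g_\eta/\m_\eta^l\g_\eta$.

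For $i=0$ this component is the composition of morphisms
$$
\Phi_L(\g)\to\Phi_{{}_\eta K}(\g)\to\Phi_{{}_\eta K}(\g')\to\A_e({}_\eta K,[M]),
$$
where $\g'$ is the image of $\g$ in $[M]$. For $i\ge1$ it is the projection to $\Psi^L_\eta(M)$ followed by a map $\Psi^L_\eta(M)\to\Psi^K_\eta(M)$. If $m>1$, the latter map is $d_{i-1}$, a morphism by induction. If $m=1$, it is a linear map out of $M^{(e)}$, hence again a morphism.
\end{proof}

\begin{cor}\label{top}
Let $\dim V=n\ge1$, with closed points of finite degree. Let $K\subset S(V)_n$, and let $\f$ be coherent. Then $\A_n(K,\f)$ is the structure constructed in \cite{O}. If $K$ is countable, this $C_n$-space is either zero or isomorphic to $k((t_1))\dots((t_n))$.
\end{cor}
\begin{proof}
In \cite{O} the space $\A({}_\eta K,[M])$ is filtered by the subspaces $\A({}_\eta K,\g)$, where $\g\subset[M]$ is coherent and $\g_\eta=M$. By (M1)--(M3), a linear map out of a $C_n$-space is a morphism if and only if its restrictions to all $F(j)$ are. A linear map into $F(j)$ is a morphism if and only if its projections to all $E_{ij}$ are. By induction on $n$, the $E_{ij}$ here are the finite sums $\bigoplus_\nu\Psi^{{}_\eta K}_\nu(\g_\nu/\g'_\nu)$. The terms of \eqref{pro} are cofinal among them: take for $\g'$ the kernel of $\g\to\bigoplus_{\nu\in S}[\g_\nu/\m_\nu^l\g_\nu]$. Thus the two structures have the same universal properties, and so they coincide.

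The space $\A_n(K,\f)$ is a finite sum of spaces $B_\eta=\A_n({}_\eta K,[k(\eta)])$. Take a chain of $[k(\eta)]$ with $\q_0=\oo_{\bar\eta}$. For $\nu\in Z=({}_\eta K)_0$, the ring $R=\oo_{\bar\eta,\nu}$ is a one-dimensional local domain. Hence $r_\nu(\q_0)=\aleph_0$. Also $\sum_{\alpha>0}r_\nu(\q_\alpha)=\aleph_0$, because $k(\eta)/R$ is the union of a strictly increasing sequence of modules of finite length. Proposition~\ref{split} gives
$$
B_\eta\ \cong\ \prod\nolimits^{(n)}_{(\nu,r)\in Z\times\N}B_\nu\ \oplus\ \bigoplus\nolimits^{(n)}_{(\nu,r)\in Z\times\N}B_\nu,
\qquad B_\nu=\Psi^{{}_\eta K}_\nu(k(\nu)).
$$
For countable $K$ the last statement follows by induction on $n$.
\end{proof}

\subsection{The exact level}

To a flag $\delta=(\eta_0>\dots>\eta_m)$ we attach the word $u(\delta)=x_1\dots x_m\,\sigma^{\epsilon(\eta_m)}$, where
$$
x_i=\begin{cases}\tau&\text{if $\eta_i$ has codimension one in $\bar\eta_{i-1}$,}\\ \sigma\pi&\text{otherwise.}\end{cases}
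$$

The sheaf contributes a prefix. For a set $Z\subset V$, let $\mathcal N_Z$ be the class of quasicoherent sheaves whose stalks at the points of $Z$ vanish. Let $\mathcal M_Z$ be the class of those whose stalks at the points of $Z$ are unions of modules of finite length. Consider five categories of quasicoherent sheaves:
$$
\cb_\sigma=\mathcal M_Z,\qquad \cb_\pi=\{\text{almost in }\mathcal N_Z\},\qquad \cb_\emptyset=\cb_\sigma\cap\cb_\pi,
$$
$$
\cb_\tau=\{\text{almost in }\mathcal M_Z\},\qquad \cb_{\sigma\pi}=\{\text{all sheaves}\}.
$$
Both $\cb_\sigma$ and $\cb_\pi$ lie in $\cb_\tau$. Let $x(Z,\f)$ be the index of the smallest of the five which contains $\f$.

\begin{defin}
For $K\subset S(V)_m$ and a word $u$, let $Z_u$ be the set of initial points of the flags $\delta\in K$ with $u(\delta)=u$. We put
$$
\ell(K,\f)=\max\{\,\ell(x(Z_u,\f)\,u)\ \mid\ \f\notin\mathcal N_{Z_u}\},
$$
where the maximum of the empty set is $0$.
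\end{defin}

Clearly $\ell(K,\f)\le2m+3$. For coherent $\f$ the rule is simpler. Consider the flags $\delta\in K$ with $\eta_0$ in the support of $\f$. Take $\ell(u(\delta))$ if $\eta_0$ is a generic point of the support, and $\ell(\pi u(\delta))$ if it is not. Then $\ell(K,\f)$ is the largest of these numbers.

\begin{Th}\label{level}
Let $V$ be any Noetherian scheme over $k$, let $K\subset S(V)_m$, and let $\f$ be any quasicoherent sheaf on $V$. Put $\ell=\ell(K,\f)$.
\begin{enumerate}
\item The space $\A(K,\f)$ has a structure of a split $C_\ell$-space which induces the adelic topology, and on which $\A(K,\oo_V)$ and the endomorphisms of $\f$ act by morphisms.
\item If $d<\ell$, then $\A(K,\f)$ is not a retract in $\Lin$ of any split or countably filtered $C_d$-space.
\item Among all $C_d$-structures which induce the adelic topology, the least value of $d$ is $\min(\ell,2)$.
\end{enumerate}
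\end{Th}
\begin{proof}
Only finitely many words occur for a given $m$. So by additivity we may assume that $K\ne\emptyset$ and that all its flags have the same word $u$. Put $Z=K_0$. We prove the following two statements by induction on $m$; retracts are taken in $\Lin$.
\begin{enumerate}
\item[(A)] For $\eta\in Z$, the functor $\Psi_\eta^K$ lifts to a split exact functor with values in $\cc(u)$. The space $k_u$ is a retract of $B_\eta=\Psi^K_\eta(k(\eta))$.
\item[(B)] For each of the five prefixes $x$, the functor $\A(K,-)$ lifts to a split exact functor $\cb_x\to\cc(xu)$. If $x=x(Z,\f)$ and $\f\notin\mathcal N_Z$, then $k_{xu}$ is a retract of $\A(K,\f)$.
\end{enumerate}

For $m=0$, statement (A) holds with the lift $M^{(0)}$ if $u=\emptyset$, and with $M^{(1)}$ if $u=\sigma$.

\emph{(A) implies (B).} Form the limit \eqref{pro} in $\cc(\pi u)$, using Lemma~\ref{words} and Proposition~\ref{split}(1). The result $\Phi(\g)$ is a product of $r(\g)=\sum_{\eta\in Z}r_\eta(\g)$ spaces $B_\eta$. The cardinal $r(\g)$ is zero exactly when $\g\in\mathcal N_Z$. It is finite exactly when $\g\in\mathcal M_Z$, and then $\Phi(\g)\in\cc(u)$. In particular $\Phi$ takes the coherent sheaves of $\cb_x$ into $\cc(xu)$.

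For a chain of $\f$ put $r_\alpha=r(\q_\alpha)$. By Lemma~\ref{almost},
\begin{align*}
\f\in\cb_\sigma&\iff\text{all $r_\alpha$ are finite},\\
\f\in\cb_\pi&\iff\text{all but finitely many $r_\alpha$ are zero},\\
\f\in\cb_\tau&\iff\text{all but finitely many $r_\alpha$ are finite}.
\end{align*}
Hence, for $\f\in\cb_x$, the $\Phi(\q_\alpha)$ have a coproduct in $\cc(xu)$ which is preserved in $\Lin$. For $x=\emptyset$ or $\pi$ it is a finite sum. For $x=\sigma$ or $\sigma\pi$ it is given by Lemma~\ref{words}. For $x=\tau$ we apply that lemma to the terms lying in $\cc(u)$, and add finitely many terms from $\cc(\pi u)\subset\cc(\tau u)$.

Proposition~\ref{split}(2) now gives the lift, together with an isomorphism
$$
\A(K,\f)\ \cong\ \bigoplus_\alpha\ \prod_{\eta\in Z}B_\eta^{\,r_\eta(\q_\alpha)} .
$$
So $\bigoplus_\alpha k_u^{\,r_\alpha}$ is a retract of $\A(K,\f)$. Let $x=x(Z,\f)$ and $\f\notin\mathcal N_Z$. Then some $r_\alpha$ is nonzero, and the minimality of $\cb_x$ gives more:
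\begin{itemize}
\item if $x$ is $\sigma$ or $\tau$, then infinitely many $r_\alpha$ are nonzero;
\item if $x$ is $\pi$ or $\tau$, then some $r_\alpha$ is infinite;
\item if $x=\sigma\pi$, then infinitely many $r_\alpha$ are infinite.
\end{itemize}
In every case $k_{xu}$ is a retract of $\bigoplus_\alpha k_u^{\,r_\alpha}$.

\emph{(B) for $m-1$ implies (A) for $m$.} Write $u=x_1u'$. The flags of ${}_\eta K$ have the word $u'$; put $Z'=({}_\eta K)_0$. The functor $M\mapsto[M]$ is exact, and $[M]\notin\mathcal N_{Z'}$ for $M\neq0$. So it suffices to show that $x(Z',[M])=x_1$ for $M\ne0$.

At any point $\xi<\eta$, some element of $\m_\xi$ acts invertibly on the stalk $[M]_\xi=M$. Hence this stalk is neither finitely generated nor a union of modules of finite length. It follows that $[M]$ lies in neither $\cb_\pi$ nor $\cb_\sigma$ for $Z'$.

If $x_1=\tau$, choose a coherent $\g\subset[M]$ with $\g_\eta=M$. For $\nu\in Z'$ the module $([M]/\g)_\nu$ is supported at the closed point of $\operatorname{Spec}\oo_\nu$. Thus $[M]\in\cb_\tau$. If $x_1=\sigma\pi$, choose $\eta>\xi>\nu$ with $\nu\in Z'$. The condition $[M]/\g\in\mathcal M_{Z'}$ would force $\g_\xi=M$, which is impossible for coherent $\g$. Thus $[M]\notin\cb_\tau$. This completes the induction.

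Statement 1 follows from (B), Lemma~\ref{words} and the observation on multiplication in \S\ref{constr}. Statement 2 follows from (B) and Proposition~\ref{lower}.

For statement 3, note that any Hausdorff space in $\Lin$ is a $C_2$-space with the same topology. Indeed, filter it by all open subspaces, and filter each subquotient by all finite-dimensional subspaces. So $d=\min(\ell,2)$ is attained. If $\ell\ge1$, then $\A(K,\f)$ is infinite-dimensional, which excludes $d=0$. If $\ell\ge2$, it contains $k_{\sigma\pi}$ or $k_{\pi\sigma}$. In these two spaces every open subspace has an open subspace of infinite codimension. This cannot happen in a subspace $X$ of a $C_1$-space, as the open subspace $X\cap F(i)$ shows. So $d=1$ is excluded.
\end{proof}

\begin{nt}
Let $\dim V=n$, let $K\subset S(V)_n$, and let $\f$ be coherent with $\A(K,\f)\ne0$. If the closed points have finite degree, the only word is $\tau^n$, so $\ell=n$. If a flag of $K$ in the support of $\f$ ends at a point of infinite degree, then $\ell=\ell(\tau^n\sigma)=n+1$.
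\end{nt}

\begin{cor}
Let $V$ be integral, of finite type over $k$ and of dimension $n$, and let $\f$ be coherent with support $V$. For $\emptyset\ne J\subsetneq\{0,\dots,n\}$, let $K_J$ be the set of all flags whose set of codimensions is $J$. Then
$$
\ell(K_J,\f)=|J|+o(J),
$$
where $o(J)$ is the number of maximal intervals of $J$ which have odd cardinality and contain neither $0$ nor $n$.

Hence, for $2\le d\le n$, the topological space $\A(K_J,\f)$ is a split $C_d$-space if and only if $J$ is the vertex set of a face of the cyclic polytope
$$\operatorname{conv}\{(j,j^2,\dots,j^d)\mid 0\le j\le n\}\subset\mathbb R^d .$$
\end{cor}
\begin{proof}
The word is a concatenation of pieces $\pi\tau^{s-1}\sigma$, one for each maximal interval of $J$, where $s$ is the cardinality of the interval. The letter $\pi$ is omitted if the interval contains $0$, and $\sigma$ is omitted if it contains $n$. Neighbouring pieces meet in $\sigma\pi$, so their levels add. A shortened piece has level $s$. A full piece always has an even number of blocks, so its level is $s$ for even $s$ and $s+1$ for odd $s$.

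The last statement follows from Shephard's form \cite{Sh} of Gale's evenness condition: $J$ is the vertex set of a proper face if and only if $|J|+o(J)\le d$.
\end{proof}

\subsection{The adelic complex}

Let $\A^\bullet(\f)$ be the complex with terms $\A(S(V)_m,\f)$ and differential $\sum(-1)^id_i$. Its cohomology is $H^\bullet(V,\f)$, see \cite{B,H}. We regard the latter as a complex with zero differential.

\begin{Th}\label{complex}
\begin{enumerate}
\item For any Noetherian $V$ over $k$ and any quasicoherent $\f$, the complex $\A^\bullet(\f)$ is homotopy equivalent in $\Lin$ to the discrete complex $H^\bullet(V,\f)$.
\item If $V$ is proper over $k$, $n\ge1$ and $\f\in\ca_n$, then $\A^\bullet_n(\f)$ is homotopy equivalent in $C_n$ to $H^\bullet(V,\f)^{(n)}$.
\end{enumerate}
\end{Th}
\begin{proof}
Let $\cx$ be $\Lin$ or $C_n$. In both cases the terms of the complex are split exact functors of $\f$. For $C_n$ this is Theorem~\ref{all}, and for $\Lin$ it follows from Proposition~\ref{split} by induction on $m$.

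For a vector space $W$, let $W^\circ$ be $W$ as a coproduct of lines in $\cx$. Call $\f$ \emph{good} if the identity map $\A^\bullet(\f)^\circ\to\A^\bullet(\f)$ is a homotopy equivalence. By naturality, this holds as soon as $\A^\bullet(\f)$ is homotopy equivalent to some complex of spaces $W^\circ$. A complex of vector spaces is homotopy equivalent to its cohomology, so we must show that every $\f$ is good.

Let $N(\f)$ be the cone of this identity map. Then $\f$ is good if and only if $\Hom^\bullet(N(\f),X^\bullet)$ is acyclic for every complex $X^\bullet$ in $\cx$. This complex is an exact functor of $\f$, and it turns directed unions into projective limits. So if two terms of an exact triple are good, then so is the third.

Also, $\f$ is good if all factors of one of its chains are good. Indeed, a primitive of a cocycle is built by transfinite induction, as in Eklof's lemma. At a successor step we lift the primitive already found and correct it in the acyclic kernel. At a limit step we pass to the limit.

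Next, $[M]$ is good for $M$ of finite length over $\oo_\eta$, where in case 2 we assume $h(\eta)=n$. Let $L_m$ be the set of flags of length $m$ in $\bar\eta\setminus\{\eta\}$. Separating the flags which begin with $\eta$, we get
$$
\A^m([M])=\A(L_m,[M])\oplus\A(L_{m-1},[M]),
$$
where for $m=0$ the second summand is $M^\circ$. The map $d_0$ from the first summand in degree $m$ to the second in degree $m+1$ is the identity. So the kernel of the projection $\A^\bullet([M])\to M^\circ$ is a shifted cone of an identity map, and the projection is a homotopy equivalence.

In case 1 it remains to treat coherent $\g$, and we use Noetherian induction on the support. Let $\eta$ be a generic point of the support. All coherent subquotients of the kernel and cokernel of $\g\to[\g_\eta]$ have smaller support. So the kernel and cokernel are good, and hence so is $\g$.

In case 2 we use induction on $n$. For coherent $\g\in\cl_{n-1}$, the adelic complex is homotopy equivalent in $C_{n-1}$ to a complex of finite-dimensional spaces. This is clear for $n=1$, and for $n>1$ it follows from the induction hypothesis and properness. Hence these sheaves are good, and therefore all sheaves in $\cl_{n-1}$ are good. For coherent $\g\in\cl_n$, the map $\g\to\bigoplus_{h(\eta)=n}[\g_\eta]$ has kernel and cokernel in $\cl_{n-1}$. So $\g$ is good, and then every $\f\in\ca_n$ is good.
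\end{proof}

\subsection{The adelic ring over a finite field}

In the situation used for harmonic analysis \cite{OP}, the lower bound needs no assumption on the topology. Call a split space \emph{countably split} if it is built from countable families at every step.

\begin{Th}\label{finite}
Let $k$ be finite, let $V$ be integral of finite type over $k$ with $\dim V=n\ge1$, and let $\emptyset\ne K\subset S(V)_n$. Let $E$ be a countably split $C_d$-structure on the ring $A=\A(K,\oo_V)$, such that multiplication by each element of $A$ is a morphism. Then $E$ induces the adelic topology. In particular $d\ge n$.
\end{Th}
\begin{proof}
A countably split space $X$ has countably many continuous coordinates, which identify it with a Borel subset of a countable power of $k$. We need three facts, each proved by induction on the construction of $X$.
\begin{enumerate}
\item[(i)] Open subspaces of $X$ are Borel and have countable index.
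\item[(ii)] A subspace $U\subset X$ is open if $c^{-1}U$ is open for every continuous linear map $c\colon k^\N\to X$.
\item[(iii)] A $k$-valued function $b(x,y)$ which is linear and continuous in $x\in X$, and Borel in $y$, is jointly Borel.
\end{enumerate}
Fact (i) follows from the description of open subspaces in Lemma~\ref{sums}. Fact (ii) is clear for sums. For a product we need only see that $U$ contains a tail. If it does not, take $x_r\notin U$ in the $r$-th tail; then $c(a)=\sum a_rx_r$ violates the hypothesis. For (iii), write $b(x,y)=\lim_N\sum_{r\le N}b(x_r,y)$, where the $x_r$ are the components of $x$.

By (i) and (iii), the multiplication $A\times A\to A$ is Borel for $E$. We now show that the ring $A$ determines the Borel sets of $E$.

The ring $A$ embeds in the product of its direct factors $\A(\delta,\oo_V)$, $\delta\in K$, see \cite{H}. Each factor is a finite product of fields $L\cong\mathbb F_q((t_1))\dots((t_n))$, see \cite[Theorem 0.2]{BGW2}. There are countably many such $L$. Let $p$ be the characteristic, and let $\rho\colon L\to\mathbb F_p$ be the trace of the constant term. We use the following form of a computation familiar from the work of Kato and Parshin:
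\begin{equation}\label{ker}
\ker\rho=\Big\{x^p-x+\sum_{\gamma}t^\gamma y_\gamma^p\ \Big|\ x,y_\gamma\in L\Big\},
\end{equation}
where $\gamma$ runs over $\{0,\dots,p-1\}^n\setminus\{0\}$.

Indeed, the right side is a subgroup $H$ of $\ker\rho$. Any $a\in L$ has the form $y_0^p+\sum_\gamma t^\gamma y_\gamma^p$. Then $a\equiv y_0 \pmod H$, and $v(y_0)\ge v(a)/p$ for the $t_n$-adic valuation $v$. Repeating this, we may assume $v(a)\ge0$. Elements with $v>0$ lie in $H$ by Hensel's lemma. This reduces \eqref{ker} to $n-1$ variables, and finally to the additive Hilbert theorem 90 for $\mathbb F_q$.

For $b\in L\subset A$, formula \eqref{ker} shows that the kernel of the map $a\mapsto\rho(ba)$ on $A$ is analytic. It has finitely many cosets, so the map is Borel by Suslin's theorem \cite[14.11]{Ke}. Let $b$ run over the monomials $ct^\gamma$, with $c\in\mathbb F_q$ and $\gamma\in\mathbb Z^n$, in all the fields $L$. We get an injective Borel map $A\to\mathbb F_p^{\N}$ which does not depend on $E$. By the Lusin--Suslin theorem \cite[15.2]{Ke} it is a Borel isomorphism onto its image. Hence any two structures $E,E'$ as in the theorem have the same Borel sets.

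Let $U$ be an open subspace for $E'$, and let $c\colon k^\N\to E$ be continuous and linear. By (i), $c^{-1}U$ is a Borel subgroup of countable index in $k^\N$. It is therefore open, by the theorems of Baire and Pettis \cite[9.9]{Ke}. By (ii), $U$ is open for $E$. By symmetry the two topologies coincide.

By Theorem~\ref{all} and Corollary~\ref{top} we may take $E'=\A_n(K,\oo_V)$. So $E$ induces the adelic topology, and Theorem~\ref{level} gives $d\ge n$.
\end{proof}

\begin{nt}
Countability is needed in Theorem~\ref{finite}, as the discrete structure $A^{(1)}$ shows. In characteristic zero the uniqueness of the topology fails, because $k((t_1))((t_2))$ has discontinuous automorphisms \cite[Example 2.1.22]{Y}. We have not determined whether the inequality $d\ge n$ still follows from the ring structure in that case.
\end{nt}

\end{document}
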